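\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fano threefolds of rank $4$ and degree $24$]
{A short proof of K-stability for Fano threefolds of rank $4$ and degree $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the K-stability of every smooth Fano threefold of rank $4$ and
degree $24$ from Tian's criterion, applied to a group of order four.
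\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex. Smooth Fano threefolds of Picard rank
$4$ and degree $24$ form a single deformation family. Its general member was
shown to be K-stable in \cite{A+23}, and Belousov and Loginov \cite{BL23}
extended this to every member. They bound local $\delta$-invariants by the
method of \cite{AZ22}. This requires a description of the singular fibers of
the del Pezzo fibrations on the threefold, Zariski decompositions and volume
integrals in four cases, and a further argument where the bound equals~$1$.
Later, Cheltsov, Fedorchuk, Fujita and Kaloghiros \cite{CFFK24} found all
K-polystable limits of the family, starting from a $(\ZZ/2)^4$-invariant normal
form supplied by the classification of states of four qubits. Our purpose is to
give a short proof of the theorem of \cite{BL23}.

\begin{theorem}
\label{main-theorem}
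Let $X$ be a smooth Fano threefold with $\rho(X)=4$ and $(-K_X)^3=24$.
Then $X$ is K-stable.
\end{theorem}

The threefold $X$ is the blow up of $(\PP^1)^3$ along an elliptic curve, and
the group $G$ of translations of this curve by $2$-torsion points acts on $X$.
We show that $\alpha_G(X)\geq 1$. If this failed, Nadel vanishing would produce
a $G$-invariant curve that meets the exceptional divisor in one or two points,
whereas all orbits on that divisor have four points. The proof uses no volume
computations, no normal forms, and no information on singular fibers.

The method of excluding multiplier ideal subschemes by a finite symmetry group
is due to Nadel \cite{Na90}, and it is applied to many Fano threefolds in
\cite{A+23}. The symmetries we use are also known, since they can be seen in
the normal form of \cite[Section 2]{CFFK24}. What we add is that their free
action on the exceptional divisor makes Nadel's method work for all smooth
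members at once. Related ideas appear in \cite{ACKM25}, which exploits abelian
groups without fixed points, and in \cite{CR26}, where Nadel vanishing is
combined with the action of the $2$-torsion of a Jacobian on a moduli space of
bundles.

\section{Preliminary results}

By the classification of Mori and Mukai \cite{MM81}, a threefold $X$ as in
Theorem~\ref{main-theorem} is a smooth divisor of type $(1,1,1,1)$ in
$(\PP^1)^4$. For $1\leq i\leq 4$, denote by $\pi_i\colon X\to\PP^1$ the $i$-th
projection, and by $H_i$ the class of its fibers. These classes are nef, and
\[
-K_X\sim H_1+H_2+H_3+H_4,\qquad H_i^2=0,\qquad H_i\cdot H_j\cdot H_k=1
\]
for distinct $i,j,k$. The sheaf $\OO(0,-1,-1,-1)$ on $(\PP^1)^4$ has no
cohomology, so the restriction sequence gives $h^0(X,H_i)=2$. Thus the members
of $|H_i|$ are exactly the fibers of $\pi_i$.

Write the equation of $X$ as $xF+yF'=0$, where $(x:y)$ are coordinates on the
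fourth factor and $F,F'$ are forms of type $(1,1,1)$ on the first three. Put
\[
C=\{F=F'=0\}\subset(\PP^1)^3,\qquad S=C\times\PP^1\subset X.
\]
The next facts are standard (compare \cite[Section 2]{BL23}), and we include
their proofs.

\begin{proposition}
\label{prop-geometry}
In this notation, the following assertions hold.
\begin{enumerate}[label=(\alph*)]
\item
The scheme $C$ is a smooth elliptic curve, and its three projections to $\PP^1$
are double covers.
\item
The projection $X\to(\PP^1)^3$ is the blow up of $C$. Its exceptional divisor
is $S$, and $S\sim H_1+H_2+H_3-H_4$. In particular, the classes $H_i$ generate
$\Pic(X)$.
\item
The threefold $X$ has finitely many automorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) At a point $(p,(x:y))$ of $S$, the differential of the equation of $X$ is
$x\,dF(p)+y\,dF'(p)$. It is non-zero for every $(x:y)$, so $dF$ and $dF'$ are
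linearly independent along $C$. Hence $C$ is a smooth complete intersection of
two ample divisors, and is therefore connected. Adjunction gives $K_C\sim0$,
and each projection has degree $(1,0,0)\cdot(1,1,1)^2=2$.

(b) The equation $xF+yF'=0$ defines the blow up of $C$, and the divisor of $F$
on $X$ is $S+\{y=0\}$.

(c) As $X$ is Fano, $\Aut(X)$ is a linear algebraic group. Its identity
component preserves each pencil $|H_i|$, so it acts on $(\PP^1)^3$ and preserves
the center $C$ of the blow up. A connected linear algebraic group acts trivially
on an elliptic curve. Since $C$ maps onto each of the three factors, $\Aut^0(X)$
acts trivially on $(\PP^1)^3$, and hence on $X$.
\end{proof}

From now on, $G\simeq(\ZZ/2)^2$ is the group of translations of $C$ by
$2$-torsion points.

\begin{proposition}
\label{prop-group}
There is an action of $G$ on $X$ that preserves the surface $S$ and each class
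$H_i$, and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item
The action on $S$ is free.
\item
For $1\leq i\leq 4$, no fiber of $\pi_i$ is $G$-invariant. In particular, $G$
fixes no point of~$X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translation by $t$ changes the class of a divisor of degree $2$ on $C$ by $2t$.
Thus $G$ preserves the three complete pencils that define the double covers
$C\to\PP^1$. It follows that $G$ acts on each factor of $(\PP^1)^3$ so that the
embedding of $C$ is equivariant. This action lifts to the blow up $X$. It
preserves $S$, $H_1$, $H_2$, $H_3$, and therefore also $H_4$. The map $S\to C$
is equivariant and translations act freely, which proves (a).

For $i\leq3$, the group $G$ has no fixed point on the $i$-th factor, because the
preimage of such a point in $C$ would be an invariant set of one or two points.
It remains to treat $i=4$. Choose generators $g,h$ of $G$. For $i\leq 3$, lift
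them to invertible operators $g_i,h_i$ on the two-dimensional space of linear
forms on the $i$-th factor. These commute up to a scalar, which is $\pm1$ by
taking determinants. They have no common eigenvector, so $g_ih_i=-h_ig_i$.
As $(-1)^3=-1$, the operators $g_1\otimes g_2\otimes g_3$ and
$h_1\otimes h_2\otimes h_3$ anticommute too, and so have no common eigenvector.
Hence $(\PP^1)^3$ contains no $G$-invariant divisor of type $(1,1,1)$. Every
fiber of $\pi_4$ maps isomorphically onto a divisor of this type, so (b) follows.
\end{proof}

\section{K-stability and Nadel vanishing}

We refer to \cite{Xu21} for the definitions of K-stability and K-polystability,
and for their valuative forms. A K-polystable Fano variety with finite
automorphism group is K-stable, because all its product test configurations are
trivial. We need two general results, in which $Y$ denotes any smooth Fano
variety.

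\begin{definition}
Let $\Gamma\subset\Aut(Y)$ be a finite subgroup. The number $\alpha_\Gamma(Y)$
is the supremum of those $\lambda\geq 0$ for which the pair
$(Y,\frac{\lambda}{m}\MM)$ is log canonical for all $m\geq1$ and all non-empty
$\Gamma$-invariant linear systems $\MM\subset|-mK_Y|$.
\end{definition}

The first result is Tian's criterion \cite{Ti87}, in the algebraic form obtained
in \cite{OS12} and \cite{Zh21}.

\begin{proposition}[{\cite[Corollary 1.3]{Zh21}}]
\label{prop-tian}
Put $n=\dim Y$. If $\alpha_\Gamma(Y)>\frac{n}{n+1}$ for some finite subgroup
$\Gamma\subset\Aut(Y)$, then $Y$ is K-polystable.
\end{proposition}

For an effective $\QQ$-divisor $D$ on $Y$, let $\JJ(D)\subset\OO_Y$ be its
multiplier ideal. This ideal is trivial if and only if $(Y,D)$ is klt, and a
prime divisor lies in its zero locus if and only if it is a component of
$\lfloor D\rfloor$. The second result is Nadel's vanishing theorem.

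\begin{proposition}[{\cite[Theorem 9.4.8]{Laz04}}]
\label{prop-nadel}
If $L$ is a Cartier divisor on $Y$ such that $L-K_Y-D$ is ample, then
$H^q(Y,\OO_Y(L)\otimes\JJ(D))=0$ for all $q>0$.
\end{proposition}

\section{Invariant divisors}

Fix a rational number $0<\lambda<1$ and a $G$-invariant effective $\QQ$-divisor
$D\sim_{\QQ}-\lambda K_X$. We show that the non-klt locus of $(X,D)$ contains no
surfaces, and then that it is empty.

\begin{proposition}
\label{prop-surfaces}
One has $\lfloor D\rfloor=0$.
\end{proposition}

\begin{proof}
Write $\lfloor D\rfloor\sim\sum a_iH_i$ with $a_i\in\ZZ$. Since the classes
$H_i$ are nef, for $\{i,j,k,l\}=\{1,2,3,4\}$ we get
\[
0\leq a_i+a_j=\lfloor D\rfloor\cdot H_k\cdot H_l
\leq D\cdot H_k\cdot H_l=2\lambda<2.
\]
For this proof only, order the factors so that $a_1\geq a_2\geq a_3\geq a_4$.
From $a_1+a_2\leq1$ we obtain $a_2\leq0$, and then $a_3+a_4\geq0$ forces
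$a_2=a_3=a_4=0$. Thus $a_1\in\{0,1\}$, so the $G$-invariant divisor
$\lfloor D\rfloor$ is either zero or a fiber of a projection. The latter is
excluded by Proposition~\ref{prop-group}(b).
\end{proof}

\begin{proposition}
\label{prop-klt}
The pair $(X,D)$ is klt.
\end{proposition}

\begin{proof}
Suppose not. Then the subscheme $V\subset X$ defined by $\JJ(D)$ is non-empty
and $G$-invariant, and $\dim V\leq1$ by Proposition~\ref{prop-surfaces}.

Let $L$ be $0$ or one of the $H_i$. In the exact sequence
\[
0\to\OO_X(L)\otimes\JJ(D)\to\OO_X(L)\to\OO_V(L)\to0,
\]
the first two sheaves have no higher cohomology, by
Proposition~\ref{prop-nadel} and Kodaira vanishing. Hence
$\chi(\OO_V(L))=h^0(\OO_V(L))\leq h^0(X,L)$, that is,
\begin{equation}
\label{eq-chi}
\chi(\OO_V)=h^0(\OO_V)=1,\qquad \chi(\OO_V(H_i))\leq2.
\end{equation}
If $V$ were finite, it would be a single point fixed by $G$, contrary to
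Proposition~\ref{prop-group}(b). So $\dim V=1$. Let $[V]$ be the sum of the
one-dimensional components of $V$, taken with their multiplicities. The
Riemann--Roch formula, which holds on any projective scheme of dimension one,
together with \eqref{eq-chi} gives
\begin{equation}
\label{eq-degree}
H_i\cdot[V]=\chi(\OO_V(H_i))-\chi(\OO_V)\leq1
\qquad\text{for } 1\leq i\leq4.
\end{equation}

Let $Z$ be an irreducible curve in $V$. As $\sum H_i$ is ample, we have
$H_i\cdot Z\geq1$ for some $i$. By \eqref{eq-degree}, no other curve in $V$ has
positive intersection with this $H_i$, so $Z$ is $G$-invariant. By
Proposition~\ref{prop-group}(b), the curve $Z$ then lies in no fiber of any
$\pi_j$. Now \eqref{eq-degree} shows that $H_j\cdot Z=1$ for all $j$, and
therefore
\[
S\cdot Z=(H_1+H_2+H_3-H_4)\cdot Z=2.
\]
The map $\pi_1|_S$ factors through a double cover $C\to\PP^1$, so every curve in
$S$ has even intersection with $H_1$. Thus $Z\not\subset S$, and $Z\cap S$ is a
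$G$-invariant set of one or two points. This contradicts
Proposition~\ref{prop-group}(a).
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Let $\MM\subset|-mK_X|$ be a non-empty $G$-invariant linear system, and let
$0<\lambda<1$ be rational. Choose $M\in\MM$ and put
\[
D=\frac{\lambda}{4m}\sum_{g\in G}g(M).
\]
The pair $(X,D)$ is klt by Proposition~\ref{prop-klt}. Each $g(M)$ belongs to
$\MM$, so $\frac{\lambda}{m}\ord_E(\MM)\leq\ord_E(D)$ for every prime divisor
$E$ over $X$. Hence $(X,\frac{\lambda}{m}\MM)$ is klt as well, and we obtain
\[
\alpha_G(X)\geq1>\tfrac34.
\]
By Proposition~\ref{prop-tian}, the threefold $X$ is K-polystable. Its
automorphism group is finite by Proposition~\ref{prop-geometry}(c), so $X$ is
K-stable.
\end{proof}

\end{document}
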